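# Critical directed first passage percolation above the upper critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study directed first passage percolation on the spread-out oriented lattice ${\bf Z}^d\times{\bf Z}$, $d\ge5$, when the distribution $F$ of the edge times has the critical atom $F(0)=\vec p_c$. Let $G$ be the quantile function of the nonzero edge times, $T_n$ the passage time from the origin to height $n$, and $\kappa=\min\{2,d/2-1\}$. We prove the following.

(1) For every such $F$, $T_n$ is bounded if $\int_0^\infty G(e^{-e^s})\,ds<\infty$. Otherwise $T_n\sim(\log\kappa)^{-1}\int_0^{\log\log n}G(e^{-e^s})\,ds$ almost surely.

(2) For edge times 0 and 1, $T_n=\log\log n/\log\kappa+O(1)$ almost surely.

(3) For edge times 0 and 1, the time constant at a small velocity $v$ is asymptotic to $|v|^2/(4(\kappa-1)\sigma^2\log(1/|v|))$, where $\sigma^2$ is the diffusion constant of critical oriented percolation.

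As an application, we find the exact form of the unbounded part of the critical growth shape.

## 1 Introduction of the model and results.

The vertices are the points $z=(x,n)\in{\bf Z}^d\times{\bf Z}$, and $|z|=n$ is the *height* of $z$. For $x\in{\bf R}^d$, $|x|$ is the Euclidean norm. A directed edge goes from $(x,n)$ to $(y,n+1)$ whenever $0<\|x-y\|_\infty\le L$. All paths are directed. Throughout, $d\ge5$, and $L\ge L_0(d)$ is large enough for the known estimates (2.1)–(2.3) below.

The edges carry independent times $t(e)\ge0$ with distribution $F$. Let $T(z,y)$ be the smallest total time of a path from $z$ to $y$, and put
$$T_n=\min_x T({\bf 0},(x,n)).$$
If ${\bf E}t(e)<\infty$, subadditivity gives the *time constant*
$$\mu(v)=\lim_{n\to\infty}n^{-1}T({\bf 0},(\lfloor nv\rfloor,n))\quad\text{in }L_1,\qquad \|v\|_\infty<L .$$
It is convex and continuous in $v$ (compare Martin (2004)).

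We always assume $F(0)=\vec p_c$, the critical probability of oriented percolation on this graph. For $0<\delta<1$ let
$$G(\delta)=\inf\{t:\ F(t)\ge \vec p_c+(1-\vec p_c)\delta\}.$$
For $\delta\ge1$, let $G(\delta)$ be the supremum of the support of $F$. Set
$$\kappa=\min\{2,\ d/2-1\},$$
so that $\kappa=3/2$ for $d=5$ and $\kappa=2$ for $d\ge6$. The letters $c$ and $C$ denote positive constants that may change from line to line.

Zhang (2008) located the phase transition of the planar directed model. He left open three questions about the critical phase:

- How fast does the passage time grow (his Conjectures 3 and 5)?
- Can it stay bounded (Conjecture 4)?
- How does the time constant vanish at the critical direction (Conjecture 6)?

He also asked what happens in higher dimensions. We answer the three questions above the upper critical dimension, with exact constants.

**1.1. Passage times.** Define
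$$a(s)=G(e^{-e^s}),\qquad \Psi(n)=\int_0^{\log\log n}a(s)\,ds .$$
The function $a$ is bounded and nonincreasing on $[0,\infty)$. The first theorem needs no moment condition.

**Theorem 1.** *If $\Psi(\infty)<\infty$, then $\sup_nT_n<\infty$ a.s. If $\Psi(\infty)=\infty$, then*
$$\lim_{n\to\infty}\frac{T_n}{\Psi(n)}=\frac1{\log\kappa}\quad a.s.$$

**Theorem 2.** *If $t(e)$ takes only the values 0 and 1, then*
$$\sup_{n\ge3}\left|T_n-\frac{\log\log n}{\log\kappa}\right|<\infty\quad a.s.$$

**Remark 1.** In the planar undirected model, Chayes, Chayes and Durrett (1986) found growth of order $\log n$. Damron, Lam and Wang (2017) showed that boundedness is decided there by $\sum_kG(2^{-k})$. The closest precedent for our theorems is Bramson (1978), who treated branching random walk and found the $\log\log n/\log2$ law and the doubly exponential criterion. For $d\ge6$ the lattice has the same constant as the tree. For $d=5$ it does not, although oriented percolation itself has mean-field exponents there.

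**1.2. The time constant.** Let $a_0=G(0+)$, the infimum of the nonzero edge times, and let $\sigma^2$ be the constant in (2.1).

**Theorem 3.** *If ${\bf E}t(e)<\infty$, then*
$$\lim_{v\to0}\ \mu(v)\,\frac{\log(1/|v|)}{|v|^2}=\frac{a_0}{4(\kappa-1)\sigma^2}.$$

When $a_0=0$, the power depends on $F$.

**Theorem 4.** *Let $d\ge6$ and ${\bf E}t(e)<\infty$. If $F(t)-\vec p_c=t^{\alpha+o(1)}$ as $t\downarrow0$ for some $\alpha>0$, then $\mu(v)=|v|^{2+2/\alpha+o(1)}$ as $v\to0$.*

**1.3. Shape of the growth model.** The growth shape is ${\bf C}=\{(x,s):s>0,\ \|x\|_\infty<Ls,\ s\mu(x/s)\le1\}$. Its sections at fixed $s$ are convex. Solving $s\mu(x/s)=1$ by Theorem 3 gives the following corollary.

**Corollary 5.** *If ${\bf E}t(e)<\infty$ and $a_0>0$, then the section of ${\bf C}$ at height $s$, divided by $\sqrt{s\log s}$, converges as $s\to\infty$ to the Euclidean ball of radius $\sigma\sqrt{2(\kappa-1)/a_0}$.*

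**Remark 2.** We do not settle the dimensions $d=2,3,4$. For $d=2,3$ one expects $T_n$ to be of order $\log n$ for times 0 and 1. A proof appears to need box-crossing estimates like those of Duminil-Copin, Tassion and Teixeira (2018) for $d=1$, and we have not obtained them. The assumption that $L$ is large enters only through (2.1)–(2.3).

All upper bounds come from one construction, given in Section 3. Paying for a single edge lets a path continue in an independent copy of the critical configuration. A second moment estimate then decides how often this must be done. The two values of $\kappa$ reflect two limits on what one edge can gain: the volume of the cluster already reached, and the number of crossings of a diffusive box.

## 2 Preliminaries.

**2.1. Results for oriented percolation.** Call an edge *open* if its time is zero, and *closed* otherwise. We represent the time of a closed edge as $G(U_e)$, with independent uniform variables $U_e$ that are independent of the open edges.

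Let $\tau(z,y)$ be the probability of an open path from $z$ to $y$. Write $\tau_m(x)=\tau({\bf 0},(x,m))$ and $\chi_m=\sum_x\tau_m(x)$. Let $\theta_m$ be the probability of an open path of length $m$ from ${\bf 0}$.

Van der Hofstad and Slade (2003, Theorem 1.1) proved that there are $A,\sigma\in(0,\infty)$ such that
$$\chi_m\to A,\quad\text{and under }\tau_m/\chi_m,\ \ x/\sqrt m\ \text{ converges in law to }N(0,\sigma^2{\rm Id}), \tag{2.1}$$
$$\sup_x\tau_m(x)\le C(1+m)^{-d/2}. \tag{2.2}$$
In particular $c\le\chi_m\le C$. Van der Hofstad, den Hollander and Slade (2007) proved
$$\theta_m\le C/m. \tag{2.3}$$
We also use the Harris and BK inequalities (see Grimmett (1999)), and the invariance of the model under time reversal.

**2.2. Gluing two paths.** Call $z$ a *cut vertex* for $(y,y')$ if $y$ is joined to $y'$ by an open path and every such path visits $z$.

**Lemma 1.** *There is $c_0>0$ with the following property. Let $\mathcal A$ be a family of paths from $y$ to $z$, and $\mathcal B$ a family of paths from $z$ to $y'$. Given that both families contain an open path, $z$ is a cut vertex for $(y,y')$ with probability at least $c_0$.*

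**Proof.** Order both families, and condition on their first open paths $\gamma$ and $\gamma'$. On the remaining edges this conditioning is decreasing.

If $z$ is not a cut vertex, then for some $i,j\ge1$ the remaining edges contain an open path from the vertex of $\gamma$ at height $|z|-i$ to the vertex of $\gamma'$ at height $|z|+j$. By the Harris inequality, no such path exists with conditional probability at least
$$c_0=\prod_{i,j\ge1}\big(1-\sup_x\tau_{i+j}(x)\big).$$
Each factor is at least $1-\theta_1>0$. Since $d>4$, (2.2) gives $c_0>0$. $\Box$

For a family $\mathcal A$ of paths of a fixed length from ${\bf 0}$, let $N(\mathcal A)$ be the expected number of endpoints of its open paths. A pair of vertices has at most one cut vertex at each height. Hence the family $\mathcal{AB}$ of concatenations satisfies
$$N(\mathcal{AB})\ge c_0N(\mathcal A)N(\mathcal B). \tag{2.4}$$

**2.3. Gaussian bounds.** Let $Z_m(\lambda)=\sum_xe^{\lambda\cdot x}\tau_m(x)$. Then $Z_{m+n}\le Z_mZ_n$. The next proof combines the half-space decomposition of Hammersley and Welsh (1962) with a Simon–Lieb iteration.

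**Lemma 2.** *For all $m$ and $\lambda$,*
$$Z_m(\lambda)\le Ce^{C|\lambda|^2m}. \tag{2.5}$$
*For each $\epsilon>0$ there is $C_\epsilon$ such that, for all small $\lambda\ne0$ and all $m$,*
$$Z_m(\lambda)+\big(1+\min\{m,|\lambda|^{-2}\}\big)^{d/2}\sup_xe^{\lambda\cdot x}\tau_m(x)\le C_\epsilon e^{(1+\epsilon)\sigma^2|\lambda|^2m/2}. \tag{2.6}$$

**Proof.** Call a path *rising* if its last vertex has a strictly larger first coordinate than all its other vertices. Call its time reversal *falling*. Let $q_m$ be the value of $N$ for the rising paths of length $m$. The falling paths have the same value.

Given $y$, at most one cut vertex for $({\bf 0},y)$ is reached from ${\bf 0}$ by a rising open path and joined to $y$ by a falling open path. Indeed, of two such vertices each would have a larger first coordinate than the other. By Lemma 1, $c_0\sum_jq_jq_{m-j}\le\chi_m$. Therefore
$$\sum_mq_me^{-m/n}\le C\sqrt n .$$
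So there is an integer $1\le h\le C\sqrt n$ such that the endpoints with first coordinate in $[h,h+L)$ contribute at most $1/4$ to this sum.

Cut an open path each time its first coordinate has gained at least $h$ since the previous cut. The complete pieces are rising and gain less than $h+L$. The remainder gains less than $h$. Thus, for $0\le\lambda\le c/\sqrt n$,
$$\sum_me^{-m/n}Z_m(\lambda e_1)\le\sum_{j\ge0}\Big(\tfrac14e^{\lambda(h+L)}\Big)^je^{\lambda h}\sum_me^{-m/n}\chi_m\le Cn .$$
It follows that more than half of the indices $j\in\{0,\dots,n\}$ satisfy $Z_j(\lambda e_1)\le C$. Some $j$ and $n-j$ both do, so $Z_n(\lambda e_1)\le C^2$.

Submultiplicativity now gives (2.5) for $\lambda e_1$ with $0\le\lambda\le c$. For larger $\lambda$, use $Z_m(\lambda e_1)\le Ce^{\lambda Lm}$. Symmetry and Hölder's inequality give (2.5) in general.

By (2.1) and (2.5), $Z_m(\xi/\sqrt m)\to Ae^{\sigma^2|\xi|^2/2}$ locally uniformly in $\xi$. Fix $Q$ large, depending on $\epsilon$, and put $b=\lceil Q/|\lambda|^2\rceil$. For small $\lambda$ we get $Z_b(\lambda)\le e^{(1+\epsilon)\sigma^2|\lambda|^2b/2}$. Cutting $m$ into blocks of length $b$, with (2.5) for the remainder, bounds the first term of (2.6).

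For the second term, first let $m\le|\lambda|^{-2}$. Use $\tau_m\le\tau_{\lfloor m/2\rfloor}*\tau_{\lceil m/2\rceil}$ and $e^{\lambda\cdot(x+x')}\le e^{2\lambda\cdot x}+e^{2\lambda\cdot x'}$. By (2.2) and (2.5), $e^{\lambda\cdot x}\tau_m(x)\le C(1+m)^{-d/2}$. For larger $m$, apply this to the first $\lfloor|\lambda|^{-2}\rfloor$ steps and the bound on $Z$ to the others. $\Box$

## 3 Chains through independent configurations.

We fix the following data.

- Windows of heights $J_k=\{m_k,\dots,m_k+h_k-1\}$, with $J_0=\{0\}$ and $m_k+h_k\le m_{k+1}$. Put $\ell_k=m_k+h_k-m_{k-1}$.
- Numbers $1\ge\delta_1\ge\delta_2\ge\dots>0$.
- A translation invariant family $\mathcal P$ of paths.

Let $\tau_{\mathcal P}(z,y)$ be the probability that some path of $\mathcal P$ from $z$ to $y$ is open. Let $N_m=\sum_x\tau_{\mathcal P}({\bf 0},(x,m))$, assumed positive for the lengths that occur. For $|z|\in J_{k-1}$ and $|y|\in J_k$, put
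$$w_k(z,y)=\frac1{h_kN_{|y|-|z|}},\qquad P_k(z,y)=w_k(z,y)\tau_{\mathcal P}(z,y).$$
The kernels $P_k$ define a Markov chain $(z_k)$ with $z_0={\bf 0}$. Its heights are independent and uniform in the windows. Given the heights, its spatial steps are independent.

For $k'\ge k+2$, let $\rho(k,k')$ be the largest point mass of the total displacement in steps $k+1,\dots,k'-1$, over all choices of the heights.

Let $M_k(z,z';y,y')$ be $w_k(z,y)w_k(z',y')$ times the probability that there are open paths of $\mathcal P$ from $z$ to $y$ and from $z'$ to $y'$ with a common vertex. We assume that
$$M_k(z,z';y,y')\le\Lambda h_k^{-2}\sum_{u,u'}g(z,u)g(z',u)g(u,u')g(u',y)g(u',y'). \tag{3.1}$$
Here $g\ge0$ is translation invariant and vanishes for negative height differences. For some $B\ge1$ and all $m\ge0$, it satisfies
$$\sum_xg({\bf 0},(x,m))\le B,\qquad \sup_xg({\bf 0},(x,m))\le B(1+m)^{-d/2}. \tag{3.2}$$
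In the applications, (3.1) follows from the BK inequality, with $u$ and $u'$ the first and last common vertices.

For $0\le k<k'$ and a large constant $C=C(d)$, define
$$\beta(k,k')=\frac{C\Lambda B^5\ell_{k'}}{\delta_{k'}}\times\begin{cases}h_k^{-\kappa}\log(2h_k)&\text{if }k'=k+1,\\ \rho(k,k')^{1-2/d}&\text{if }k'\ge k+2.\end{cases}$$

**Lemma 3.** *Suppose that*
$$\sum_{r\ge1}\ \sum_{0=k_0<k_1<\dots<k_r}\ \prod_{i=1}^r\beta(k_{i-1},k_i)<\infty. \tag{3.3}$$
*Then, with positive probability, for every $K$ some possible value $z$ of $z_K$ satisfies*
$$T({\bf 0},z)\le\sum_{k=1}^KG(2\delta_k).$$

**Proof.** *Step 1: passing to independent copies.* At stage $k$, mark each edge between heights $m_{k-1}$ and $m_k+h_k-1$ with probability $\delta_k$. All marks are independent of each other and of the open edges. An edge takes part in at most two stages, and these are consecutive. So we may couple $U_e$ with the marks in such a way that a mark at stage $k$ implies $U_e\le2\delta_k$.

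Let $A_0$ be the open cluster of ${\bf 0}$. Obtain $A_k$ from $A_{k-1}$ by adding every vertex that can be reached as follows: leave $A_{k-1}$ by an edge marked at stage $k$, and then follow open edges outside $A_{k-1}$. These sets are finite by (2.3), and no open edge leaves them. Every $z\in A_K$ satisfies $T({\bf 0},z)\le\sum_{k\le K}G(2\delta_k)$.

Given $A_0,\dots,A_{k-1}$, the edges starting outside $A_{k-1}$ still have the product law. Therefore the law of $(A_k)$ does not change if stage $k$ uses an independent critical configuration $\omega_k$. We work with this version.

Take a sequence $z_0={\bf 0},z_1,\dots,z_K$ with $|z_k|\in J_k$. Let $\gamma_k$ be the first path of $\mathcal P$ from $z_{k-1}$ to $z_k$ that is open in $\omega_k$, if there is one. Its *key edge* is its last edge that starts in $A_{k-1}$, or its first edge if none does.

Call the sequence *successful* if every $\gamma_k$ exists and has its key edge marked at stage $k$. By induction, a successful sequence has $z_k\in A_k$ for all $k\le K$. Define
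$$Y_K=\sum_{\text{successful sequences}}\ \prod_{k=1}^K\frac{w_k(z_{k-1},z_k)}{\delta_k}.$$

The key edge at stage $k$ does not depend on the marks of stages $k,k+1,\dots$. Averaging the marks in reverse order gives ${\bf E}Y_K=1$. For two sequences, disjoint paths at stage $k$ have different key edges, while intersecting paths cost at most an extra factor $1/\delta_k$. By the BK inequality,
$${\bf E}Y_K^2\le\sum_{(z_k),(z'_k)}\prod_{k=1}^K\Big[P_k(z_{k-1},z_k)P_k(z'_{k-1},z'_k)+\delta_k^{-1}M_k(z_{k-1},z'_{k-1};z_k,z'_k)\Big]. \tag{3.4}$$

*Step 2: bounding the second moment.* Expand (3.4) according to the stages $k_1<\dots<k_r$ that use $M_k$, and insert (3.1). The term with $r=0$ equals 1. In the other terms, sum from the last stage backwards. Everything after the last vertex $u'$ contributes at most $B^2$.

Let $k<k'$ be consecutive selected stages, and fix the vertex $u'$ of stage $k$. We first sum all factors up to the vertex $u$ of stage $k'$, including the factor $h_k^{-2}$.

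Suppose $k'=k+1$, and put $m=|u|-|u'|$. Each of $z_k,z_k'$ has at most $\min\{m+1,h_k\}$ possible heights. For fixed heights, (3.2) bounds the sum over positions by $CB^4(1+m)^{-d/2}$. Here we use the supremum bound on a factor of length at least $m/2$. The total is at most
$$CB^4h_k^{-2}\sum_{m\ge0}\min\{m+1,h_k\}^2(1+m)^{-d/2}\le CB^4h_k^{-\kappa}\log(2h_k).$$

Suppose $k'\ge k+2$. The sum over $z_k,z_k'$ gives at most $B^2$. The two chains then move independently to vertices $z,z'$ with heights in $J_{k'-1}$. Given the heights,
$${\bf E}\sum_ug(z,u)g(z',u)\le B^2\sum_{m\ge0}\min\{\rho(k,k'),(1+m)^{-d/2}\}\le CB^2\rho(k,k')^{1-2/d}.$$

In both cases, the sum over the next vertex $u'$ gives at most $B\ell_{k'}$, and stage $k'$ carries the factor $\Lambda/\delta_{k'}$. So this part of the sum is at most $\beta(k,k')$. The same bounds apply to the initial part, with $k=0$ and $u'={\bf 0}$.

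By (3.3), $\sup_K{\bf E}Y_K^2<\infty$. Hence ${\bf P}[Y_K>0]\ge1/{\bf E}Y_K^2$ is bounded away from zero. These events decrease in $K$, and the lemma follows. $\Box$

## 4 Passage times.

We begin with the lower bound. Call an edge from height $s\ge0$ to height $s+1$ *cheap* if it is open or $U_e\le(s+1)^{-2}$, and *costly* otherwise.

Given the cheap edges, any cheap path is open with probability at least
$$\prod_{s\ge0}\frac{\vec p_c}{\vec p_c+(s+1)^{-2}}>0.$$
Therefore, for every family of paths,
$${\bf P}[\text{some path of the family is cheap}]\le C\,{\bf P}[\text{some path of the family is open}]. \tag{4.1}$$

**Lemma 4.** *Almost surely there is $W<\infty$ such that, for all $n\ge3$, every path from ${\bf 0}$ to height $n$ has at least $\log\log n/\log\kappa-W$ costly edges.*

**Proof.** Suppose $d\ge6$. Let $D_k$ be the set of vertices reached with at most $k$ costly edges, and let $V_k$ be its size. It is finite by (2.3) and (4.1).

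Given $D_k$, the set $D_{k+1}\setminus D_k$ is covered by the cheap clusters, in unexplored edges, of at most $CV_k$ vertices. Put $m=k^2V_k$. By (2.3) and (4.1), one of these clusters lasts $m$ steps with probability at most $C/k^2$. Their expected total size during their first $m$ steps is at most $CV_km$. Thus
$${\bf P}[V_{k+1}>2k^4V_k^2]\le C/k^2 .$$
By the Borel–Cantelli lemma, $\sup_k2^{-k}\log V_k<\infty$ a.s. All heights in $D_k$ are less than $V_k$, which proves the lemma in this case.

Suppose $d=5$. Let $n_0$ be large and $n_{j+1}=\lceil n_j^{3/2}(\log n_j)^{18}\rceil$. Then $j+1\le\log n_j\le C(3/2)^j$. Write $n=n_j$.

By (2.5) and (4.1), outside an event of probability $Cn^{d+2}e^{-c(\log n)^2}$ the following holds. Every cheap path below height $2n$ that starts in the forward light cone of ${\bf 0}$ has displacement at most $\sqrt n(\log n)^2$. In that case, a path from ${\bf 0}$ with at most $\log n$ costly edges reaches height $2n$ within distance $2\sqrt n(\log n)^3$ of the axis.

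Now consider the vertices at height $2n$ within that distance. By (2.3) and (4.1), the probability that one of them lies on a cheap path from height $n$ to height $n_{j+1}$ is at most
$$Cn^{5/2}(\log n)^{15}\cdot\frac1n\cdot\frac1{n_{j+1}}\le\frac C{(\log n)^3}.$$

Both bounds are summable in $j$. So for all $j$ beyond a random $j_0$, every path to height $n_{j+1}$ has either more than $j+1$ costly edges or a costly edge between heights $n_j$ and $n_{j+1}$. By induction, every path to height $n_j$ has at least $j-j_0$ costly edges. $\Box$

By Lemma 4, if the $j$-th costly edge of a path starts at height $s$, then $2\log(s+1)\le e^{W'}\kappa^j$ for an a.s. finite $W'\ge0$. Its time is at least $G((s+1)^{-2})\ge a(j\log\kappa+W')$. Since $a$ is bounded and nonincreasing, summing over $j$ gives
$$\inf_{n\ge3}\Big(T_n-\frac{\Psi(n)}{\log\kappa}\Big)>-\infty\quad a.s. \tag{4.2}$$

For the upper bounds, apply Lemma 3 with all paths allowed and $m_k=h_k=n_k$ for $k\ge1$. Here $(n_k)$ is a new sequence, with $n_0=1$ and $n_k\ge4n_{k-1}$.

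Conditions (3.1) and (3.2) hold with $g=\tau$ and constant $\Lambda$ and $B$. Step $k$ has length at least $n_k/2$, so $\rho(k,k')\le Cn_{k'-1}^{-d/2}$. Consequently, for all $k<k'$,
$$\beta(k,k')\le\beta_{k'}:=C\delta_{k'}^{-1}n_{k'}n_{k'-1}^{-\kappa}\log(2n_{k'-1}).$$
The sum in (3.3) is then at most $\prod_k(1+\beta_k)$.

Suppose $\sum_k\beta_k<\infty$. By ergodicity, the event of Lemma 3 occurs a.s. with some vertex $(0,2j)$, $j\ge0$, in place of the origin. That vertex is reached in finite time. Hence
$$\sup_K\Big(T_{n_K}-\sum_{k\le K}G(2\delta_k)\Big)<\infty\quad a.s. \tag{4.3}$$

**Proof of Theorem 1.** Fix $1<r<\kappa$, and $\epsilon\in(0,1)$ with $r(1+\epsilon)<\kappa$. Take $n_{k+1}=\lceil n_k^r\rceil$ and $\delta_k=n_k^{-\epsilon}$ for $k\ge1$, with $n_1$ so large that $2\delta_k\le e^{-r^k}$ for all $k$. Then $\sum_k\beta_k<\infty$.

For $K=\lceil\log\log n/\log r\rceil$ we have $n_K\ge n$, and
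$$\sum_{k\le K}G(2\delta_k)\le\sum_{k\le K}a(k\log r)\le a(0)+\frac{\Psi(n)}{\log r}.$$
By (4.3), $T_n-\Psi(n)/\log r$ is a.s. bounded above. This proves the first statement. Letting $r\uparrow\kappa$ and using (4.2) proves the second. $\Box$

**Proof of Theorem 2.** Here $G\equiv1$, so (4.2) is the lower bound. Take $\delta_k=1$ and $n_{k+1}=\lceil n_k^\kappa/(\log n_k)^2\rceil$, with $n_1$ large. Then $\log n_k\ge c\kappa^k$ and $\beta_{k+1}\le C/\log n_k$. So (4.3) applies and gives the upper bound. $\Box$

## 5 The time constant.

In this section $v\ne0$ is small, and
$$I=\frac{|v|^2}{2\sigma^2},\qquad\lambda=\frac v{\sigma^2},\qquad h=\lfloor1/I\rfloor .$$
Thus $\lambda\cdot v=2I$, and the right side of (2.6) is $C_\epsilon e^{(1+\epsilon)Im}$.

**Lemma 5.** *Fix $0<b<1/(\kappa-1)$, and let $k=\lfloor bIn/\log(1/I)\rfloor$. There is $c=c(b)>0$ such that, for small $v$ and all large multiples $n$ of $h$,*
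$${\bf P}[\text{some path from }{\bf 0}\text{ to }(\lfloor nv\rfloor,n)\text{ has at most }k\text{ closed edges}]\le e^{-cIn}.$$

**Proof.** Sum over the heights and steps of the closed edges, and apply (2.6) between them. The probability is at most
$$Ce^{-2In}\sum_{j\le k}\binom njC_\epsilon^{j+1}e^{(1+\epsilon)In}\le C_\epsilon\exp\{-(1-\epsilon)In+(1+\epsilon)k\log(1/I)\}.$$
For small $\epsilon$, this proves the lemma when $\kappa=2$.

Now let $d=5$. Divide the heights into blocks of length $h$, and specify the number of closed edges of the path in each block. There are at most $\binom{n/h+k}k\le h^{\epsilon k}$ choices.

Color each block that contains a closed edge, together with its neighbors. A maximal run of colored blocks with $j$ closed edges has at most $3j$ blocks. Let $Q(x)$ be the probability that such a run is crossed as specified, from a given vertex and with displacement $x$. Applying (2.5) to the vector of length $2|\lambda|/\epsilon$ in the direction of $x$ gives
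$$Q(x)\le(C_\epsilon h)^je^{-2|\lambda||x|/\epsilon}.$$

Except for at most two runs at the ends, the first and last blocks of a run are crossed by open paths. So also $Q(x)\le\theta_h^2\le C/h^2$. Raise the first bound to the power $\epsilon$ and the second to the power $1-\epsilon$. Since $\sum_xe^{-|\lambda||x|}\le Ch^{5/2}$,
$$\sum_xe^{\lambda\cdot x}Q(x)\le(C_\epsilon h^{1/2+3\epsilon})^j .$$
Each of the two exceptional runs costs at most an extra factor $h^2$.

There are at most $k+1$ uncolored stretches, and (2.6) applies to them. Altogether, for small $v$ the probability is at most
$$C_\epsilon h^4\exp\{-(1-\epsilon)In+(\tfrac12+5\epsilon)k\log h\}.$$
Since $b<2$, a small $\epsilon$ finishes the proof. $\Box$

For the upper bound, fix $0<\gamma<1$ and a small $\epsilon>0$. Put
$$\ell=\lfloor\gamma I^{-1}\log(1/I)\rfloor,\qquad R=\epsilon|v|\ell .$$
Then $R$ is of order $\sqrt{\ell\log\ell}$. Let $\mathcal P$ consist of the paths whose displacement after $s$ steps is within $R$ of $sv$, for every $s$.

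**Lemma 6.** *For small $v$ and $\ell/2\le m\le2\ell$, we have $N_m\ge e^{-Im}/2$.*

**Proof.** Cut $m$ into blocks whose lengths $b$ lie in $[Q/I,2Q/I]$, where $Q$ is a constant. In each block, require the displacement to be within $\epsilon|v|b/4$ of $bv$.

After division by $\sqrt b$, this ball has $N(0,\sigma^2{\rm Id})$ measure at least $c\exp\{-(1-\epsilon/8)^2Ib\}$, provided $Q$ is large. Fix $Q$ so large that this exceeds $2e^{-Ib}/(Ac_0)$. By (2.1), for small $v$ the family of paths for each block has $N\ge e^{-Ib}/c_0$. By (2.4), the family of concatenations has $N\ge e^{-Im}$.

At the ends of the blocks, these paths are within $R/2$ of the line $sv$. For small $v$, such a path can lie outside $\mathcal P$ only if it moves a distance $R/4$ in at most $2Q/I$ steps. By (2.5), the expected number of endpoints of open paths that do so is at most
$$C\ell^2e^{-cR^2I/Q}\le C\ell^2e^{-c(\log\ell)^2}.$$
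This is less than $e^{-Im}/2$ for small $v$. $\Box$

**Lemma 7.** *Assume ${\bf E}t(e)<\infty$. Fix $\gamma\in(0,1)$ and $\zeta\ge0$ with $\gamma+\zeta<\kappa-1$, and fix $c_1>0$. As $v\to0$, uniformly in $c_1I^\zeta\le\delta<1/2$,*
$$\mu(v)\le(1+o(1))\frac{G(2\delta)\,I}{\gamma\log(1/I)}.$$

**Proof.** We apply Lemma 3 with the family $\mathcal P$, and with $m_k=k\ell$, $h_k=h$ and $\delta_k=\delta$ for $k\ge1$. Define
$$g({\bf 0},(x,m))=e^{Im}\tau_m(x)\,{\bf 1}\{|x-mv|\le2R,\ 0\le m\le2\ell\}.$$
On the support of $g$ we have $\lambda\cdot x\ge2Im-4\epsilon\log\ell$. By (2.6), condition (3.2) holds with $B=\ell^{7\epsilon}$ for small $v$.

By Lemma 6, $w_k(z,y)\le2e^{I(|y|-|z|)}/h$. In the product of two such weights, the part between $u$ and $u'$ is counted twice. So (3.1) holds with $\Lambda=4e^{I(\ell+h)}\le C\ell^\gamma$.

Next we bound $\rho$. Given the heights, each spatial step lies in a ball of radius $R$ and has point masses at most $\pi=CB\ell^{-d/2}$. Put $M=\pi R^d$, so that $c\le M\le\ell^{8\epsilon}$. A slab of width $r\ge1$ meets this ball in at most $CrR^{d-1}$ lattice points. Hence each step has variance at least $c(R/M)^2$ in every direction. Its characteristic function therefore has modulus at most $\exp\{-cR^2|\xi|^2/M^2\}$ for $|\xi|\le1/R$.

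Esseen's concentration inequality (Esseen (1966)) bounds the mass of any ball of radius $R$ by $CR^d$ times the integral of the modulus of the characteristic function over $|\xi|\le1/R$. So a sum of $j$ steps lies in a given ball of radius $R$ with probability at most $CM^dj^{-d/2}$. Using the bound $\pi$ for one further step, we obtain
$$\rho(k,k+j)\le C\pi M^dj^{-d/2}\qquad(j\ge2).$$

It follows that, with $C$ depending only on $d$ and for small $v$,
$$\beta(k,k+j)\le\ell^{\gamma+\zeta+1-\kappa+C\epsilon}\,j^{1-d/2},$$
apart from the single finite term $\beta(0,1)$. For small $\epsilon$ and $v$, the sum of the right side over $j\ge1$ is below $1/2$. Hence (3.3) holds.

Take the paths given by Lemma 3, and stop them at height $n=K\ell$. With probability bounded away from zero as $K\to\infty$, there is an $x$ with
$$|x-nv|\le2\epsilon|v|n,\qquad T({\bf 0},(x,n))\le nG(2\delta)/\ell. \tag{5.1}$$

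Cover the ball of radius $2\epsilon|v|$ about $v$ by finitely many balls of radius $\eta$ centered in it. For one center $v'$, along a subsequence of $n$, (5.1) holds with $|x-nv'|\le\eta n$ with probability bounded away from zero.

Choose this $x$ using only the edges below height $n$. Join $(x,n)$ to $(\lfloor n'v'\rfloor,n')$, where $n'=n+\lceil3\eta n\rceil$, by a path depending only on $x$. The law of large numbers gives $\mu(v')\le G(2\delta)/\ell+4\eta{\bf E}t(e)$. Let $\eta\to0$. By continuity, there is $v'$ with
$$|v'-v|\le2\epsilon|v|,\qquad\mu(v')\le G(2\delta)/\ell. \tag{5.2}$$

Finally, apply (5.2) to each of the $2d$ vectors $v\pm4d\epsilon|v|e_i$. The convex hull of the resulting points contains $v$. Convexity of $\mu$ gives the claimed bound with an additional factor $(1+4d\epsilon)^2$, and $\epsilon$ is arbitrarily small. $\Box$

**Proof of Theorem 3.** Each closed edge costs at least $a_0$. So Lemma 5 gives $\mu(v)\ge a_0bI/\log(1/I)$ for every $b<1/(\kappa-1)$ and small $v$.

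For the other direction, apply Lemma 7 with $\zeta=0$ and fixed $\delta$. Then let $\gamma\uparrow\kappa-1$ and $\delta\downarrow0$. We obtain
$$\lim_{v\to0}\mu(v)\frac{\log(1/I)}I=\frac{a_0}{\kappa-1}.$$
Since $I=|v|^2/(2\sigma^2)$, this is Theorem 3. $\Box$

**Proof of Theorem 4.** Here $\kappa=2$. Fix $\eta\in(0,1)$. Lemma 7, with $\gamma=\eta/2$, $\zeta=1-\eta$ and $2\delta=I^{1-\eta}$, gives $\mu(v)\le IG(I^{1-\eta})$ for small $v$.

For the lower bound, declare an edge open also when $U_e\le I^{1+\eta}$. As in (4.1), this multiplies the probability in Lemma 5 by at most $(1+I^{1+\eta}/\vec p_c)^n$. For small $v$, that probability still tends to zero. Every remaining edge costs at least $G(I^{1+\eta})$. Taking $b=1/2$,
$$\frac{I\,G(I^{1+\eta})}{2\log(1/I)}\le\mu(v)\le I\,G(I^{1-\eta}).$$
The assumption on $F$ gives $G(\delta)=\delta^{1/\alpha+o(1)}$. Letting $\eta\downarrow0$ completes the proof. $\Box$

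## References

Bramson, M. (1978). Minimal displacement of branching random walk. *Z. Wahrsch. Verw. Gebiete* **45**, 89–108.

Chayes, J. T., Chayes, L. and Durrett, R. (1986). Critical behavior of the two-dimensional first passage time. *J. Stat. Phys.* **45**.

Damron, M., Lam, W.-K. and Wang, X. (2017). Asymptotics for 2D critical first passage percolation. *Ann. Probab.* **45**, 2941–2970.

Duminil-Copin, H., Tassion, V. and Teixeira, A. (2018). The box-crossing property for critical two-dimensional oriented percolation. *Probab. Theory Related Fields* **171**, 685–708.

Esseen, C. G. (1966). On the Kolmogorov–Rogozin inequality for the concentration function. *Z. Wahrsch. Verw. Gebiete* **5**, 210–216.

Grimmett, G. (1999). *Percolation*, 2nd ed. Springer, Berlin.

Hammersley, J. M. and Welsh, D. J. A. (1962). Further results on the rate of convergence to the connective constant of the hypercubical lattice. *Quart. J. Math. Oxford* **13**, 108–110.

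van der Hofstad, R., den Hollander, F. and Slade, G. (2007). The survival probability for critical spread-out oriented percolation above 4+1 dimensions. I. Induction. *Probab. Theory Related Fields* **138**, 363–389. II. Expansion. *Ann. Inst. H. Poincaré Probab. Statist.* **43**, 509–570.

van der Hofstad, R. and Slade, G. (2003). Convergence of critical oriented percolation to super-Brownian motion above 4+1 dimensions. *Ann. Inst. H. Poincaré Probab. Statist.* **39**, 413–485.

Martin, J. B. (2004). Limiting shape for directed percolation models. *Ann. Probab.* **32**, 2908–2937.

Zhang, Y. (2008). The time constant vanishes only on the percolation cone in directed first passage percolation. arXiv preprint.
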